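\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, natbib}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\SaS}{S$\alpha$S}
\newcommand{\BX}{{\bf X}}
\newcommand{\BG}{{\bf G}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\Av}{\mathcal{A}}

\begin{document}

\title[Multiple ergodicity of stable processes]{Null flows and almost
sure multiple ergodicity of stationary stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G10, 60G52; Secondary 37A30, 37A40, 60E07}

\begin{abstract}
\noindent
Samorodnitsky proved that a stationary symmetric $\alpha$-stable
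process is ergodic exactly when it is generated by a null flow. We show
that the same condition is necessary and sufficient for the multiple
ergodic averages along $t,2t,\ldots,kt$ to converge almost surely to the
product of the means, for every $k$. In continuous time this holds along
any essentially distinct real polynomials. In discrete time it holds
along essentially distinct integer polynomials, provided the nonlinear
ones have different degrees. No mixing is assumed. The results extend to
all ergodic infinitely divisible processes, and for Gaussian processes
there is no restriction on the degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\BX=(X(t),\,t\in T)$, with $T=\bbz$ or $T=\bbr$, be a measurable
stationary symmetric $\alpha$-stable (\SaS) process, $0<\alpha<2$, either
real-valued or complex-valued and isotropic. By \cite{rosinski:1995} it
can be written, in law, as
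\begin{equation}\label{e:rep}
X(t)=\int_E f_t\,dM,\qquad
f_t=a_t\Bigl(\frac{dm\circ\phi_t}{dm}\Bigr)^{1/\alpha}f\circ\phi_t .
\end{equation}
Here $M$ is a \SaS\ random measure on a standard Borel space $E$ with
$\sigma$-finite control measure $m$, $(\phi_t)$ is a measurable
nonsingular flow, $(a_t)$ is a cocycle of modulus one, $f\in L^\alpha(m)$,
and the family $(f_t)$ has full support. The flow is {\it null} if it
preserves no nonzero finite measure absolutely continuous with respect to
$m$, and {\it positive} if it preserves a finite measure equivalent to
$m$. \cite{samorodnitsky:2005} showed that these properties depend only on
the law of the process, and that $\BX$ splits uniquely into independent
positive and null components $\BX^P$ and $\BX^N$. His Theorem 3.1 says
that $\BX$ is ergodic, or equivalently weakly mixing, precisely when
$\BX^P=0$.

That theorem has been carried over to infinitely divisible processes by
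\cite{roy:2007}, to stable random fields by \cite{wang:roy:stoev:2013}
and \cite{avraham:2023}, and to infinitely divisible processes on
arbitrary groups by \cite{avraham:roy:2026}. These papers enlarge the
class of processes, while the conclusion drawn from nullity remains weak
mixing. Our purpose is to strengthen the conclusion.

With $\lambda$ the counting or the Lebesgue measure on $T$, write
$$
\Av_R\,b(t)=\frac1R\int_{T\cap(0,R]}b(t)\,\lambda(dt).
$$
Polynomials $p_1,\ldots,p_k$ with coefficients in $T$ will be called
{\it essentially distinct} if none of the $p_j$, and none of the
$p_i-p_j$ with $i\ne j$, is constant. For such polynomials and bounded
measurable functionals $F_1,\ldots,F_k$ of the path, we ask whether
\begin{equation}\label{e:main}
\lim_{R\to\infty}\Av_R\prod_{j=1}^kF_j\bigl(X(p_j(t)+\cdot)\bigr)
=\prod_{j=1}^k\bbe F_j(\BX)\quad\text{a.s.}
\end{equation}
Ergodicity is the case $k=1$, $p_1(t)=t$.

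For $T=\bbz$, weak mixing gives (\ref{e:main}) in $L^2$, by
\cite{bergelson:1987}. Whether it gives almost sure convergence is a
well-known open problem, even for Furstenberg's averages, where
$p_j(t)=jt$; see the survey \cite{kuca:2026}. In general systems almost
sure convergence is known for two linear polynomials
(\cite{bourgain:1990}) and for polynomials of distinct degrees
(\cite{krause:mirek:tao:2022}, \cite{kosz:2024}). For $K$-systems it is
due to \cite{derrien:lesigne:1996}. Furstenberg's averages of any length
converge in weakly mixing systems whose Pinsker factor has singular
spectrum (\cite{assani:1998}), or whose pairwise independent self-joinings
are independent (\cite{gutman:2018}), and the recent preprint
\cite{openai:2026} treats all mixing transformations. For flows, various
special families of polynomials are covered by \cite{blm:2012},
\cite{frantzikinakis:2023} and \cite{huang:shao:xiao:2023}. A process
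generated by a null flow, however, need not be mixing, and may even be
rigid.

We prove in Theorem \ref{t:main} that {\it $\BX^P$ vanishes if and only if
(\ref{e:main}) holds}. For $T=\bbr$ the essentially distinct polynomials
are arbitrary. For $T=\bbz$ any number of them may be linear, and the
others must have different degrees; thus $t,2t,\ldots,kt$ is allowed, and
so is $t,2t,3t,t^2,t^3$. The same conclusion holds for every ergodic
infinitely divisible process and every ergodic Poisson suspension. For
Gaussian processes we remove the restriction on the degrees. We have not
been able to remove it for all stable sequences, but we reduce that
question to the case $k=2$.

The idea is as follows. The process is a function of a Poisson system of
particles. Unless one particle is seen at two of the times $p_j(t)$, an
event we call a collision, a product of suitable functionals coincides
with the conditional expectation of a product over $k$ {\it independent}
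systems. To the latter a linear ergodic theorem applies. Conditioning on
a random partition is a standard device of decoupling theory; see
\cite{delapena:gine:1999}. Related arguments were applied to almost sure
convergence of chaoses by \cite{poly:zheng:2019} and
\cite{adamczak:2020}.

By Fubini's theorem the joint moments of the averages in (\ref{e:main})
are determined by the law of $\BX$, so we may work with any measurable
version. All flows below are measurable and act on standard Borel spaces.

Section \ref{s:decoupling} contains the decoupling argument, and Section
\ref{s:collisions} shows that collisions have density zero. The main
theorem is deduced in Section \ref{s:ergodicity}, and Section
\ref{s:examples} gives examples.

\section{Decoupling of Gauss--Poisson systems: reduction to pairs}
\label{s:decoupling}

We say that a probability preserving flow $(\Omega,P,(\theta_t))$ obeys the
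{\it strong law along} $p_1,\ldots,p_k$ if
\begin{equation}\label{e:law}
\Av_R\prod_{j=1}^kU_j\circ\theta_{p_j(t)}\to\prod_{j=1}^k\bbe U_j
\quad\text{a.s.}
\end{equation}
for all bounded random variables $U_1,\ldots,U_k$.

We need two linear results. Let $(\tau_v,\,v\in T^k)$ be a measurable
probability preserving action, let $p=(p_1,\ldots,p_k)$ be polynomial, and
let $U\in L^r$, $1<r<\infty$. If $T=\bbz$, then $\Av_R\,U\circ\tau_{p(t)}$
converges a.s.; see \cite{bourgain:1988a} for $r=2$ and
\cite{mirek:trojan:2016} in general. If $T=\bbr$, then
\begin{equation}\label{e:SW}
\bigl\|\sup_{R>0}\Av_R|U|\circ\tau_{p(t)}\bigr\|_r\le C\|U\|_r .
\end{equation}
This is the maximal inequality of \cite{stein:wainger:1978} for the curve
$(t,t^2,\ldots,t^d)$, transferred by the principle of
\cite{calderon:1968}. The following consequence is routine.

\begin{lemma}\label{l:indep}
For $j=1,\ldots,k$ let $(\Omega_j,P_j,(\theta^j_t))$ be a weakly mixing
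flow, $U_j$ a bounded random variable on $\Omega_j$, and $p_j$ a
nonconstant polynomial. Then
$$
\Av_R\prod_{j=1}^kU_j(\theta^j_{p_j(t)}\omega_j)\to\prod_{j=1}^k\bbe U_j
\quad\text{$P_1\times\cdots\times P_k$-a.s.}
$$
\end{lemma}
\begin{proof}
By multilinearity we may assume that one of the variables, say $U_1$, has
mean zero. Let $\tau$ be the product action of $T^k$ and
$U=U_1\otimes\cdots\otimes U_k$. The spectral measure $\sigma$ of $U$ is a
product measure whose first factor is atomless, and
$$
\|\Av_R\,U\circ\tau_{p(t)}\|_2^2=\int|e_R(\xi)|^2\,\sigma(d\xi),\qquad
e_R(\xi)=\Av_R\,e^{2\pi i\sum_j\xi_jp_j(t)}.
$$
Let $c(\xi)$ be the coefficient of $t^{\deg p_1}$ in $\sum_j\xi_jp_j(t)$.
By Fubini's theorem it is irrational for $\sigma$-a.e.\ $\xi$. If
$T=\bbz$, Weyl's theorem gives $e_R\to0$ $\sigma$-a.e., so the almost sure
limit is zero.

If $T=\bbr$, let $d=\max_j\deg p_j$ and let $U^\delta$ be the spectral
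projection of $U$ on $\{|c|\ge\delta\}$. Van der Corput's estimate for
polynomial phases gives
$\|\Av_R\,U^\delta\circ\tau_{p(t)}\|_2=O(R^{-1/d})$. For
$n^d\le R\le(n+1)^d$,
$$
|\Av_R\,U^\delta\circ\tau_{p(t)}|\le|\Av_{n^d}\,U^\delta\circ\tau_{p(t)}|
+n^{-d}\int_{n^d}^{(n+1)^d}|U^\delta|\circ\tau_{p(t)}\,dt .
$$
The right hand side has $L^2$ norm $O(1/n)$, so it tends to zero a.s.
Since $U^\delta\to U$ in $L^2$ as $\delta\to0$, (\ref{e:SW}) completes the
proof.
\end{proof}

\begin{remark}\label{rk:total}
For a weakly mixing flow and nonconstant polynomials, the case $k=1$ of
the lemma gives
$$
\limsup_{R\to\infty}\Bigl|\Av_R\prod_jU_j\circ\theta_{p_j(t)}\Bigr|
\le\bbe|U_i|\prod_{j\ne i}\|U_j\|_\infty\quad\text{a.s.}
$$
Approximating one variable at a time, we see that it is enough to check
(\ref{e:law}) when each $U_j$ ranges over a set of bounded variables that
is total in $L^2(P)$.
\end{remark}

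Let $(\psi_t)$ be a flow preserving a $\sigma$-finite measure $\mu$ on a
space $S$. We assume that it is null; here this means that there is no
invariant set of finite positive measure. Write $A_t=\psi_t^{-1}A$. Let
$\eta$ be a Poisson random measure with intensity $\mu$, its points
counted with multiplicity. Let $\BG$ be an independent real centered
measurable stationary Gaussian process with atomless spectral measure,
realized on $L^2_{\rm loc}(T)$. We allow $\mu=0$ and $\BG=0$. On the
canonical space of $(\BG,\eta)$, let $\theta_t$ shift $\BG$ by $t$ and move
each point of $\eta$ by $\psi_t$. We call this flow a {\it null
Gauss--Poisson system}.

Let $H$ be the closed real linear span of the variables $G(t)$. For
$h\in H$, and $g:S\to[0,1]$ with $\mu(g\ne0)<\infty$, put
$$
e(h,g)=e^{ih}\prod_{y\in\eta}(1-g(y)),\qquad\text{so that}\quad
\bbe\,e(h,g)=e^{-\|h\|_2^2/2-\mu(g)}.
$$
For each $k$, the variables $e(h,g)$ with $g\le1/k$ are total in $L^2(P)$.
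Indeed, the $e^{ih}$ are total among functions of $\BG$. Further, if
$A^1,\ldots,A^n$ are disjoint sets of finite measure and the power series
$\bbe[U\prod_lz_l^{\eta(A^l)}]$ vanishes on $[1-1/k,1]^n$, then
$\bbe[U\mid\eta(A^1),\ldots,\eta(A^n)]=0$.

It is well known that the system is weakly mixing. For $\BG$ see
\cite{maruyama:1949}. For $\eta$, note that
$$
\bbe\bigl[e(0,g)\cdot e(0,g')\circ\theta_t\bigr]
=\bbe\,e(0,g)\;\bbe\,e(0,g')\;e^{\mu(g\cdot g'\circ\psi_t)} .
$$
The exponent is bounded and nonnegative, and its averages tend to zero by
nullity and the mean ergodic theorem in $L^2(\mu)$.

\begin{theorem}\label{t:pairs}
For a null Gauss--Poisson system and essentially distinct polynomials
$p_1,\ldots,p_k$, the following are equivalent.

(i) The strong law holds along $p_1,\ldots,p_k$.

(ii) The strong law holds along each pair $p_i,p_j$ with $i\ne j$.

(iii) For each such pair $(p,q)=(p_i,p_j)$ and each $A$ with
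$\mu(A)<\infty$,
\begin{equation}\label{e:collision}
\Av_R\,\one\bigl(\eta(A_{p(t)}\cap A_{q(t)})>0\bigr)\to0\quad\text{a.s.}
\end{equation}
\end{theorem}
\begin{proof}
Take $h_j\in H$, and $0\le g_j\le1/k$ vanishing outside a set $A$ of
finite measure. Write $h_{j,t}=h_j\circ\theta_{p_j(t)}$ and
$g_{j,t}=g_j\circ\psi_{p_j(t)}$, and let
$$
W(t)=\exp\Bigl(i\sum_{j=1}^kh_{j,t}\Bigr)
\prod_{y\in\eta}\Bigl(1-\sum_{j=1}^kg_{j,t}(y)\Bigr).
$$
Then $|W(t)|\le1$. We first show, assuming none of (i)--(iii), that
\begin{equation}\label{e:wick}
\Av_R\,W(t)\to\prod_{j=1}^k\bbe\,e(h_j,g_j)\quad\text{a.s.}
\end{equation}

Let $(\BG_j,\eta_j)$, $j=1,\ldots,k$, be independent null Gauss--Poisson
systems, with $\BG_j$ distributed as $\BG$ and $\eta_j$ of intensity
$\mu/k$. We may take
$$
\BG=k^{-1/2}(\BG_1+\cdots+\BG_k),\qquad\eta=\eta_1+\cdots+\eta_k .
$$
For $h\in H$ let $h^{(j)}$ be the same linear functional evaluated at
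$\BG_j$, and put
$$
V(t)=\prod_{j=1}^k\Bigl[\exp\bigl(i\sqrt k\,h_{j,t}^{(j)}\bigr)
\prod_{y\in\eta_j}\bigl(1-kg_{j,t}(y)\bigr)\Bigr].
$$
We have $|V(t)|\le1$, and by Lemma \ref{l:indep}
\begin{equation}\label{e:V}
\Av_R\,V(t)\to\prod_{j=1}^ke^{-k\|h_j\|_2^2/2-\mu(g_j)}\quad\text{a.s.}
\end{equation}

Now condition on $(\BG,\eta)$. The points of $\eta$ are then allotted to
$\eta_1,\ldots,\eta_k$ independently and uniformly, so a point $y$
contributes the mean factor
$k^{-1}\sum_j(1-kg_{j,t}(y))=1-\sum_jg_{j,t}(y)$. The Gaussian variable
$\sqrt k\sum_jh^{(j)}_{j,t}$ has variance $k\sum_j\|h_j\|_2^2$, and its
projection on $H$ is $\sum_jh_{j,t}$. Therefore
$$
\bbe[V(t)\mid\BG,\eta]=e^{-v(t)/2}\,W(t),\qquad
v(t)=(k-1)\sum_j\|h_j\|_2^2-2\sum_{i<j}\bbe[h_{i,t}h_{j,t}].
$$
By Fubini's theorem and bounded convergence for conditional expectations,
$\Av_R\,e^{-v(t)/2}W(t)$ converges a.s.\ to the limit in (\ref{e:V}) along
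integer $R$, and hence, by boundedness, along all $R$.

For $i\ne j$ we have
$\bbe[h_{i,t}h_{j,t}]=\int e^{2\pi\sqrt{-1}\,\xi(p_i(t)-p_j(t))}\nu(d\xi)$,
where the complex measure $\nu$ is absolutely continuous with respect to
the spectral measure of $\BG$, and so is atomless. Thus $\xi-\xi'$ is
irrational $|\nu|\times|\nu|$-a.e. Expanding the square and using the
theorems of Weyl and van der Corput as before, we get
$\Av_R|\bbe[h_{i,t}h_{j,t}]|^2\to0$. We may therefore replace the bounded
function $v(t)$ by the constant $(k-1)\sum_j\|h_j\|_2^2$. This gives
(\ref{e:wick}).

Assume (iii). If no point of $\eta$ belongs to two of the sets
$A_{p_j(t)}$, then
$$
\prod_{j=1}^ke(h_j,g_j)\circ\theta_{p_j(t)}=W(t).
$$
The remaining $t$ have density zero a.s., and both sides are bounded by 1.
Hence (i) follows from (\ref{e:wick}) and Remark \ref{rk:total}.

Clearly (i) implies (ii). Assume (ii), and apply (\ref{e:wick}) to the
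pair $p,q$, with $h_1=h_2=0$ and $g_1=g_2=\frac12\one_A$. Let $\kappa(t)$
be the indicator in (\ref{e:collision}), and
$n(t)=\eta(A_{p(t)})+\eta(A_{q(t)})$. Then
$$
e(0,g_1)\circ\theta_{p(t)}\cdot e(0,g_2)\circ\theta_{q(t)}=2^{-n(t)},
\qquad W(t)=2^{-n(t)}(1-\kappa(t)).
$$
The averages of these two functions have the same limit, so
$\Av_R\,2^{-n(t)}\kappa(t)\to0$ a.s. For every $K$,
$$
\kappa(t)\le4^K2^{-n(t)}\kappa(t)+\one(\eta(A_{p(t)})>K)
+\one(\eta(A_{q(t)})>K).
$$
By Lemma \ref{l:indep}, $\limsup_R\Av_R\,\kappa(t)\le2P(\eta(A)>K)$ a.s.
Letting $K\to\infty$ proves (iii).
\end{proof}

When $\mu=0$ condition (iii) is automatic, and we obtain the following.

\begin{corollary}\label{c:gauss}
A measurable ergodic stationary real Gaussian process, in discrete or in
continuous time, satisfies (\ref{e:main}) for all essentially distinct
polynomials.
\end{corollary}

\section{Collisions}\label{s:collisions}

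We now verify (\ref{e:collision}). In continuous time, pairs such as $t^2$
and $2t^2+t$ call for an estimate with a power saving. Estimates of this
kind go back to \cite{bourgain:1988b}. Our proof follows the scheme used
by \cite{christ:durcik:roos:2021}: linearize locally, take Fourier
transforms, and bound a sublevel set.

\begin{lemma}\label{l:smoothing}
Let $a,b\ne0$ and $0<\beta<1$. Let $\gamma(s)=as+u(s)$, where $u$ is smooth
for large $s$ and $u^{(j)}(s)\sim(d/ds)^j(bs^\beta)$ as $s\to\infty$, for
$j=1,2,3$. Let $f,g,h$ be measurable complex functions on $\bbr$ bounded by
1. Suppose that $g$ is 1-Lipschitz, and that $f$ has a primitive $F$ with
$|F|\le1$. Then, for $R\ge R_0$ and every interval $J\subset[R,2R]$,
$$
I:=\frac1{R^2}\int_0^R\int_Jh(x)f(x+s)g(x+\gamma(s))\,ds\,dx
$$
satisfies $|I|\le CR^{-\beta/80}$. The constants $C$ and $R_0$ depend only
on $\gamma$.
\end{lemma}
\begin{proof}
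Put $\epsilon=\beta/10$, $L=R^{1-6\epsilon}$ and $\Lambda=R^{1-7\epsilon}$.
We use the variables $x$ and $y=x+s$, which range over
$D=\{0\le x\le R,\ y-x\in J\}$. Fix a smooth probability density $\chi$
supported in $[-1,1]$, and set
$$
h_x(v)=\chi(v)h(x+Lv),\qquad f_y(w)=\chi(w)f(y+Lw).
$$
The Fourier transforms $\hat h_x$ and $\hat f_y$ are uniformly bounded in
both $L^2$ and $L^\infty$.

Translating $D$ by $(Lv,Lw)$, with $|v|,|w|\le1$, changes $I$ by $O(L/R)$.
Moreover, with $c=\gamma'(s)$,
$$
x+Lv+\gamma(s+L(w-v))=x+\gamma(s)+L((1-c)v+cw)+O(L^2R^{\beta-2}),
$$
and $L^2R^{\beta-2}=R^{-2\epsilon}$. We average over $(v,w)$ with density
$\chi(v)\chi(w)$ and use the Lipschitz property of $g$. This gives
$I=R^{-2}\iint_DK(x,y)\,dx\,dy+O(R^{-2\epsilon})$, where
$$
K(x,y)=\iint h_x(v)f_y(w)\,g\bigl(x+\gamma(s)+L((1-c)v+cw)\bigr)\,dv\,dw .
$$
For large $R$ the slope $c$ is close to $a\ne0$. Hence the image of the
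measure $h_x(v)f_y(w)\,dv\,dw$ under $(v,w)\mapsto(1-c)v+cw$ has a density.
This density is supported in a fixed bounded interval, and its Fourier
transform at $z$ is $\hat h_x((1-c)z)\hat f_y(cz)$. By the Cauchy--Schwarz
inequality and Plancherel's theorem,
\begin{equation}\label{e:K}
|K(x,y)|^2\le C\int|\hat h_x(\rho(y-x)\xi)|^2\,|\hat f_y(\xi)|^2\,d\xi,
\qquad\rho=\frac1{\gamma'}-1 .
\end{equation}

We simplify (\ref{e:K}) in two ways. First, with $F_y(w)=F(y+Lw)$ we have
$Lf_y=(\chi F_y)'-\chi'F_y$, and so
$$
\int_{|\xi|\le\Lambda}|\hat f_y(\xi)|^2\,d\xi\le C(\Lambda/L)^2
=CR^{-2\epsilon}.
$$
Second, $h_x$ is supported in $[-1,1]$, so $\hat h_x$ equals its
convolution with a fixed Schwartz function. By the Cauchy--Schwarz
inequality,
$$
|\hat h_x(z)|^2\le CR^{-\epsilon}
+C\int_{|\zeta-z|\le R^\epsilon}|\hat h_x(\zeta)|^2\,d\zeta .
$$
Consider the measures
\begin{align*}
\nu_1(dx,d\zeta)&=R^{-1}|\hat h_x(\zeta)|^2\,dx\,d\zeta
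&&\text{on }[0,R]\times\bbr,\\
\nu_2(dy,d\xi)&=R^{-1}|\hat f_y(\xi)|^2\,dy\,d\xi
&&\text{on }[R,3R]\times\{|\xi|\ge\Lambda\}.
\end{align*}
Their first marginals have densities at most $C/R$; in particular their
masses are bounded. So far we have shown that
\begin{equation}\label{e:I}
|I|^2\le CR^{-\epsilon}+C(\nu_1\times\nu_2)(\Gamma),
\end{equation}
where $\Gamma$ is the set on which $R\le y-x\le2R$ and
$|\zeta-\rho(y-x)\xi|\le R^\epsilon$. Two more applications of the
Cauchy--Schwarz inequality give
\begin{equation}\label{e:box}
(\nu_1\times\nu_2)(\Gamma)^4\le
C(\nu_1\times\nu_1\times\nu_2\times\nu_2)(\Gamma^*),
\end{equation}
where $\Gamma^*$ is defined by the four conditions
$(x_i,\zeta_i,y_j,\xi_j)\in\Gamma$, $i,j=1,2$.

Let $\ell=\log|\rho|$. Put $\rho_R=1$ if $a\ne1$, and $\rho_R=R^{\beta-1}$
if $a=1$. We claim that, on $[R,2R]$,
\begin{equation}\label{e:curv}
|\rho|\asymp\rho_R,\qquad|\ell''|\asymp R^{\beta-3}/\rho_R .
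\end{equation}
If $a\ne1$, then $\rho\to1/a-1\ne0$, $\rho'=O(s^{\beta-2})$ and
$\rho''\sim-u'''/a^2$, so the first term dominates in
$\ell''=\rho''/\rho-(\rho'/\rho)^2$. If $a=1$, then $\rho=-u'/(1+u')$, and
$$
\ell''=u'''/u'-(u''/u')^2+O(s^{\beta-3})\sim(1-\beta)s^{-2}.
$$
This proves (\ref{e:curv}). In particular $\ell''$ has constant sign on
$[R,2R]$.

Since $R^\epsilon/(\Lambda\rho_R)\le R^{-2\epsilon}$, on $\Gamma^*$ we may
take logarithms:
$$
\log|\zeta_i|=\log|\xi_j|+\ell(y_j-x_i)+O\bigl(R^{8\epsilon-1}/\rho_R\bigr),
\qquad i,j=1,2 .
$$
Add these relations with signs $(-1)^{i+j}$. The frequencies cancel, and
the terms with $\ell$ give, up to sign, the integral of $\ell''(y-x)$ over
the rectangle with corners $(x_i,y_j)$. On that rectangle
$R\le y-x\le2R$, because this holds at the corners. By (\ref{e:curv}),
$$
|x_1-x_2|\,|y_1-y_2|\le CR^{8\epsilon-1}R^{3-\beta}=CR^{2-2\epsilon}.
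$$
One of the two differences is therefore at most $CR^{1-\epsilon}$. By the
bound on the marginals, the right hand side of (\ref{e:box}) is
$O(R^{-\epsilon})$. Now (\ref{e:I}) gives $|I|\le CR^{-\epsilon/8}$.
\end{proof}

\begin{theorem}\label{t:collision}
Let $(\psi_t)$ be null, $\mu(A)<\infty$, and let $p,q$ be essentially
distinct. If $T=\bbz$, assume that $p$ and $q$ are both linear or have
different degrees. Then (\ref{e:collision}) holds.
\end{theorem}
\begin{proof}
Let first $T=\bbz$. For an invertible ergodic probability preserving map
and bounded $U,V$, the averages
$\Av_R\,U\circ\theta_{p(t)}\cdot V\circ\theta_{q(t)}$ converge a.s. This is
the theorem of \cite{bourgain:1990} if $p$ and $q$ are linear, and Theorem
1.3 of \cite{kosz:2024} if their degrees differ. In a weakly mixing system
the limit is $\bbe U\,\bbe V$, by Theorem 1.2 of \cite{bergelson:1987}.
Theorem \ref{t:pairs} then gives (\ref{e:collision}).

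Let now $T=\bbr$. We may assume that $\deg q\le\deg p$ and, reversing time
if necessary, that $p$ has positive leading coefficient. Write $q=ap+q_1$
with $\deg q_1<\deg p$. For large $t$,
$$
q(t)=\gamma(p(t)),\qquad\gamma(s)=as+u(s),\qquad u=q_1\circ p^{-1}.
$$
We may use $s=p(t)$ as the time variable. Indeed, let $t_0$ be large and
$s_0=p(t_0)$. If $w$ is locally integrable and $Q(s)=\int_{s_0}^sw=o(s)$,
then
\begin{equation}\label{e:change}
\int_{t_0}^Rw(p(t))\,dt=\frac{Q(p(R))}{p'(R)}
+\int_{t_0}^RQ(p(t))\frac{p''(t)}{p'(t)^2}\,dt=o(R).
\end{equation}

{\it Suppose that $q_1$ is constant.} Then $a\ne0,1$. Replacing $A$ by
$A\cup A_{q_1}$, we may assume that $q_1=0$. By (\ref{e:change}) it is
enough to show that
$$
\Delta(\eta)=\limsup_{R\to\infty}\frac1R\int_0^R
\one\bigl(\eta(A_s\cap A_{as})>0\bigr)\,ds
$$
vanishes a.s. By Birkhoff's theorem, $R^{-1}\int_0^R\one_A(\psi_sy)\,ds$
converges $\mu$-a.e.\ to an integrable invariant function, which is zero by
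nullity. Hence, a.s., deleting finitely many points does not change
$\Delta(\eta)$. Partition $S$ into sets of finite measure and apply
Kolmogorov's zero--one law. We find that under the intensity $\mu/n$ the
variable $\Delta$ is a.s.\ equal to a constant $\Delta_n$. A Poisson random
measure of intensity $\mu$ is a sum of $n$ such measures of intensity
$\mu/n$, and $\Delta$ is subadditive. Therefore
\begin{equation}\label{e:subadd}
\Delta_1\le n\Delta_n .
\end{equation}

We bound $\Delta_n$ using Theorem 1.1 of \cite{lacey:2000}. For every real
$a\ne0,1$ it gives
$$
\Bigl\|\sup_{R>0}\frac1R\int_0^R|f(\cdot+s)g(\cdot+as)|\,ds
\Bigr\|_{L^{3/4}(\bbr)}\le C_a\|f\|_{L^{3/2}(\bbr)}\|g\|_{L^{3/2}(\bbr)}.
$$
Under the intensity $\mu/n$ let $B=\{\eta(A)>0\}$, so that
$P(B)\le\mu(A)/n$, and let
$$
Z_N=\sup_{0<R\le N}\frac1R\int_0^R\one_B(\theta_s\eta)
\one_B(\theta_{as}\eta)\,ds .
$$
Apply Lacey's inequality to
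$f(x)=g(x)=\one_B(\theta_x\eta)\one(|x|\le K+(1+|a|)N)$. We get
$\int_{-K}^KZ_N^{3/4}\circ\theta_x\,dx\le C_a^{3/4}\int f$. Take
expectations, divide by $2K$, and let first $K$ and then $N$ tend to
infinity. Since $\Delta_n\le\sup_NZ_N$ a.s., the result is
$$
\Delta_n^{3/4}\le C_a^{3/4}\mu(A)/n .
$$
Together with (\ref{e:subadd}) this gives $\Delta_1=O(n^{-1/3})$, so
$\Delta_1=0$.

{\it Suppose that $q_1$ is not constant.} Near infinity $u$ is a convergent
series in decreasing powers of $s^{1/\deg p}$. Its leading term is
$bs^\beta$, where $b\ne0$ and $\beta=\deg q_1/\deg p\in(0,1)$, and it can be
differentiated term by term. We prove the strong law along $p,q$, which
suffices by Theorem \ref{t:pairs}.

If the first variable $U$ is constant, Lemma \ref{l:indep} applies. By weak
mixing $\theta_1$ is ergodic. Hence Remark \ref{rk:total} allows us to
assume that the two variables are
$$
U=U_0\circ\theta_1-U_0,\qquad V=\int_0^\delta V_0\circ\theta_v\,dv,
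$$
with $|U_0|,|V_0|\le1/2$ and $0<\delta\le1$. For every $\omega$ the
functions $f(x)=U(\theta_x\omega)$ and $g(x)=V(\theta_x\omega)$ then
satisfy the assumptions of Lemma \ref{l:smoothing}, with
$F(x)=\int_x^{x+1}U_0(\theta_v\omega)\,dv$. By (\ref{e:change}) it remains
to show that
\begin{equation}\label{e:goal}
\frac1R\int_{s_0}^RU\circ\theta_s\cdot V\circ\theta_{\gamma(s)}\,ds\to0
\quad\text{a.s.}
\end{equation}

If $a=0$, integration by parts bounds $|\int_{s_0}^Rf(s)g(u(s))\,ds|$ by
$2+\int_{s_0}^R|u'|=O(R^\beta)$, and (\ref{e:goal}) follows. If $a\ne0$,
fix $1<\tau\le2$ and let
$$
\Phi_n=\tau^{-n}\int_{\tau^n}^{\tau^{n+1}}U\circ\theta_s\cdot
V\circ\theta_{\gamma(s)}\,ds .
$$
Apply Lemma \ref{l:smoothing} with $R=\tau^n$, choosing $h$ so that
$h(x)\Phi_n(\theta_x\omega)=|\Phi_n(\theta_x\omega)|$. Taking expectations,
we obtain $\bbe|\Phi_n|\le C\tau^{-n\beta/80}$. Thus $\Phi_n\to0$ a.s., and
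(\ref{e:goal}) holds along $R=\tau^n$. The integrand is bounded by 1, so
the upper limit over all $R$ of the modulus in (\ref{e:goal}) is at most
$\tau-1$. Let $\tau\downarrow1$ along a sequence.
\end{proof}

\section{Multiple ergodicity}\label{s:ergodicity}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $k\ge1$ and let $p_1,\ldots,p_k$ be essentially distinct polynomials.
If $T=\bbz$, assume that the nonlinear ones have pairwise different
degrees.

(i) A measurable stationary \SaS\ process satisfies (\ref{e:main}) for all
bounded measurable $F_1,\ldots,F_k$ if and only if $\BX^P=0$.

(ii) A measurable stationary real infinitely divisible process satisfies
(\ref{e:main}) for all bounded measurable $F_1,\ldots,F_k$ if and only if
it is ergodic.
\end{theorem}
\begin{proof}
Take for $F_1$ the indicator of an invariant event, and let the other $F_j$
equal 1. Then (\ref{e:main}) says that $F_1(\BX)$ is a.s.\ constant. So
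(\ref{e:main}) implies ergodicity, and in the stable case $\BX^P=0$ by
Theorem 3.1 of \cite{samorodnitsky:2005}.

For the converse, Theorems \ref{t:pairs} and \ref{t:collision} show that
every null Gauss--Poisson system obeys the strong law along
$p_1,\ldots,p_k$. It is therefore enough to realize the process as
$X(t)=X(0)\circ\theta_t$ on such a system. This step is known (see
\cite{roy:2007,roy:2012}); we include it for completeness.

(i) Let the flow in (\ref{e:rep}) be null. Let $\mathbb K$ be
$\bbr\setminus\{0\}$ or $\mathbb C\setminus\{0\}$, and let $\nu_\alpha$ be
the L\'evy measure on $\mathbb K$ of the standard symmetric, respectively
isotropic, $\alpha$-stable law. On $S=E\times\mathbb K$, with
$\mu=m\times\nu_\alpha$, consider the Maharam extension
$$
\psi_t(x,r)=\Bigl(\phi_t(x),\ r\,a_t(x)
\Bigl(\frac{dm\circ\phi_t}{dm}(x)\Bigr)^{1/\alpha}\Bigr).
$$
It preserves $\mu$, because the image of $\nu_\alpha$ under $r\mapsto cr$
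is $|c|^\alpha\nu_\alpha$. The identities $\psi_{t+s}=\psi_t\circ\psi_s$
hold a.e., and by the point realization theorem of \cite{mackey:1962} we
may pass to an isomorphic measurable flow for which they hold everywhere.
With $\tilde f(x,r)=rf(x)$ we have $\tilde f\circ\psi_t(x,r)=rf_t(x)$.
Comparing L\'evy measures, we see that
$$
X(0)=\lim_{\delta\downarrow0}\sum_{y\in\eta}\tilde f(y)
\one(|\tilde f(y)|>\delta),\qquad X(t)=X(0)\circ\theta_t
$$
defines a version of $\BX$. If $B$ were $(\psi_t)$-invariant with
$0<\mu(B)<\infty$, the projection of $\mu|_B$ on $E$ would be a nonzero
finite $(\phi_t)$-invariant measure, absolutely continuous with respect to
$m$. Hence $(\psi_t)$ is null.

(ii) By \cite{maruyama:1970}, $\BX$ is in law the sum of a centered
stationary Gaussian process $\BG$ and an independent stationary infinitely
divisible process without Gaussian part. Both inherit continuity in
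probability from $\BX$. By Theorems 2.14 and 3.1 of
\cite{kabluchko:stoev:2016}, the second summand can be written as
$I(\tilde f\circ\psi_t)+c$. Here $I$ is the compensated integral with
respect to a Poisson random measure $\eta$ on a $\sigma$-finite standard
space $(S,\mu)$, $(\psi_t)$ is a measurable flow preserving $\mu$, $c$ is a
constant, and the family $(\tilde f\circ\psi_t)$ has full support.

If a sum of two independent stationary infinitely divisible processes is
ergodic, then so is each summand. This was observed in the proof of Theorem
3.1 of \cite{samorodnitsky:2005}; see also Lemma 2.2 of
\cite{avraham:roy:2026}. Thus $\BG$ is ergodic, and its spectral measure is
atomless by \cite{maruyama:1949}. If $B$ is invariant and $\mu(B)<\infty$,
the summand $I(\one_B\,\tilde f\circ\psi_t)$ is ergodic as well. It equals
a fixed constant for all $t$ on the event $\{\eta(B)=0\}$, which has
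positive probability, so it is a.s.\ constant. Full support now forces
$\mu(B)=0$, and $(\psi_t)$ is null.
\end{proof}

The preprint \cite{kosz:2024} enters the proof only when $T=\bbz$ and one
of the polynomials is nonlinear.

\begin{remark}\label{rk:unbounded}
Boundedness can be replaced by $F_j(\BX)\in L^{r_j}$, where the $r_j$ are
finite and $\vartheta=\sum_j1/r_j<1$. Indeed, for $k=1$ the strong law holds
in $L^r$ for every $r>1$. This follows from the linear theorem quoted in
Section \ref{s:decoupling} if $T=\bbz$, and from Birkhoff's theorem and
(\ref{e:change}) if $T=\bbr$. H\"older's inequality in $t$, with exponents
$\vartheta r_j$, then gives
$$
\limsup_{R\to\infty}\Av_R\prod_j|U_j|\circ\theta_{p_j(t)}
\le\prod_j\|U_j\|_{r_j}\quad\text{a.s.},
$$
and one concludes by truncation.
\end{remark}

\begin{remark}\label{rk:open}
For $T=\bbz$ and arbitrary essentially distinct polynomials, Theorem
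\ref{t:pairs} shows that only (\ref{e:collision}) is missing. We do not
know it for all null flows and pairs such as $t^2,2t^2$. It does hold, and
so (\ref{e:main}) holds without restriction on the degrees, if the flow in
(\ref{e:rep}) is null and, for some $\delta>0$,
$$
c(n):=\int_E\min(|f_0|^\alpha,|f_n|^\alpha)\,dm
=O\bigl((\log|n|)^{-1-\delta}\bigr).
$$
To see this, let $A^l=\{\max_{|n|\le l}|\tilde f\circ\psi_n|>1/l\}$. These
sets have finite measure and increase to $S$ modulo null sets. Moreover,
$$
\mu\bigl(A^l_{p(t)}\cap A^l_{q(t)}\bigr)
\le C_l\sum_{|n|\le2l}c(p(t)-q(t)+n).
$$
Hence $\sum_{t\ge1}t^{-1}\eta(A^l_{p(t)}\cap A^l_{q(t)})$ has finite mean,
and Kronecker's lemma gives (\ref{e:collision}) for $A^l$. For a general
$A$, Lemma \ref{l:indep} then bounds the upper limit in
(\ref{e:collision}) by $2\mu(A\setminus A^l)$, which tends to zero.
\end{remark}

\section{Examples}\label{s:examples}

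Our first example lies outside the reach of any theorem that assumes
mixing. That ergodic \SaS\ processes need not be mixing was shown by
\cite{gross:robertson:1993}.

\begin{example}\label{ex:rigid}
We use the construction of Example 4.3 in \cite{samorodnitsky:2005}, with a
lacunary Gaussian series similar to one in
\cite{kabluchko:schlather:2010}. For independent standard normal variables
$\xi_n,\xi_n'$ let
$$
Y(t)=\sum_{n\ge3}\Bigl[\xi_n\Bigl(\cos\frac{2\pi t}{n!}-1\Bigr)
+\xi_n'\sin\frac{2\pi t}{n!}\Bigr].
$$
This process has continuous paths, stationary increments, and variance
$\sigma^2(t)=2\sum_{n\ge3}(1-\cos(2\pi t/n!))$. Let $m$ be the product of
its law and the Lebesgue measure. It is preserved by the flow
$\phi_t(\omega,z)=(\omega(t+\cdot)-\omega(t),\,z+\omega(t))$. Let $\BX$ be
the \SaS\ process with kernel $f_t(\omega,z)=\one_{[0,1]}(z+\omega(t))$,
$t\in T$, with $E$ taken to be the support of this family.

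In the Ces\`aro sense the functions $\cos(2\pi t/n!)$, $n\ge3$, are
centered and orthogonal, with mean square $1/2$. By Chebyshev's inequality
the set $\{t:\sigma^2(t)<l\}$ has upper density at most $2/l$, for
$l=1,2,\ldots$. Since
$$
\int f_0f_t\,dm=\bbe(1-|Y(t)|)_+\le\min(1,1/\sigma(t)),
$$
the averages of the left hand side tend to zero. By the mean ergodic
theorem, every $f_t$ vanishes a.e.\ on each invariant set of finite
measure. So the flow is null, and Theorem \ref{t:main} applies. On the
other hand, $\sigma^2(l!)=O(l^{-2})$ and
$\int|f_t-f_0|^\alpha\,dm\le2\sigma(t)$. Thus $X(t+l!)\to X(t)$ in
probability for every $t$. The process is rigid, and has no nontrivial
mixing factor.
\end{example}

\begin{example}\label{ex:stability}
Stability can be read off a single path. Let $\BX$ be a real \SaS\ sequence
generated by a null flow. Apply Theorem \ref{t:main} to a countable
convergence determining class of product functions. Almost surely, for
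every $k$, the empirical distribution of $(X(n),X(2n),\ldots,X(kn))$,
$1\le n\le N$, converges to the law of $k$ independent copies of $X(0)$. In
particular, the empirical distribution of
$$
k^{-1/\alpha}\bigl(X(n)+X(2n)+\cdots+X(kn)\bigr),\qquad1\le n\le N,
$$
converges to the law of $X(0)$.
\end{example}

\begin{example}\label{ex:subgauss}
For a positive flow the averages may converge to a random limit. Let
$\BX=Z^{1/2}\BG$ be sub-Gaussian, where $\BG$ is an ergodic centered
Gaussian process and $Z$ is an independent positive strictly
$\alpha/2$-stable variable. Conditioning on $Z$ and using Corollary
\ref{c:gauss}, we see that for all essentially distinct polynomials the
averages in (\ref{e:main}) converge a.s.\ to
$\prod_j\bbe[F_j(\BX)\mid Z]$.
\end{example}

\end{document}
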